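# A short proof of the Proctor–Willis theorem on row bounds and Demazure tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proctor and Willis determined when the semistandard tableaux obeying given row bounds form the tableau set of a Demazure character. They also showed that equality of the two generating polynomials forces equality of the two sets. We prove their theorem in full, including its explicit bijections, directly from the definitions. We also show that a row bound set is always determined by its generating polynomial, which settles their Problem 10.5.

## 1. Introduction

**Known results.** Reiner and Shimozono [RS, Theorems 23 and 25] proved that every flagged Schur polynomial is a Demazure character (key polynomial), and studied the converse. Postnikov and Stanley [PS, Theorem 14.1] proved that the Demazure characters of 312-avoiding permutations are flagged Schur polynomials. Proctor and Willis [PW1, Theorems 9.1, 10.2 and 10.3] gave the complete classification, stated below as Theorem 1. It allows arbitrary shapes and non-monotone row bounds, and it holds at the level of tableau sets.

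Their proof rests on the main theorem of a companion paper [PW2], which builds on [W1, W2]: a Demazure tableau set is convex exactly when its permutation is 312-avoiding in a parabolic sense. It also uses clump-deleting chains, gapless keys, row-end max tableaux, and a study of equivalence classes of tuples whose proofs are in [PW0].

Kundu, Raghavan, Sathish Kumar and Viswanath [KRSV] later used a tensor product theorem for crystals to show that flagged skew tableaux form a disjoint union of Demazure crystals. They note that this is implicit in [RS]. That result concerns only the direction from flags to Demazure sets. I know of no proof of the whole classification other than the original one.

**What is new.**

1. We give a self-contained proof of Theorem 1 that uses none of the machinery above. It rests on two observations about the right key (Lemma 1): entries in its row $i$ come from the first $i$ rows of the tableau, and it leaves a column unchanged exactly when that column contains all later ones. The classification then takes three one-paragraph steps (Section 3). Section 4 recovers the explicit labels of [PW1].
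2. Theorem 2 shows that distinct row bound sets never have the same polynomial. This was known when one of them is a flag set [PW1, Corollary 10.4]. The general case is [PW1, Problem 10.5] and was still open in [PW3].

The scanning procedure is due to Willis [W1], and the use of the largest flagged tableau goes back to [RS]. The test tableau in Step 2 is a simpler relative of the one in [PW2, Section 7]. No result from the literature is used in any proof below.

## 2. Definitions and statements

The definitions are those of [PW1], in lighter notation.

**Tableaux.** Fix $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$. A *tableau* is a semistandard tableau of shape $\lambda$ with entries in $[n]=\{1,\dots,n\}$. We write $T(i,j)$ for the entry in row $i$ and column $j$. Column $j$ has length $\zeta_j$, is denoted $T_j$, and is also viewed as a set.

Every tableau carries an extra column $0$ with $T(i,0)=i$, which is not counted in its content or in its monomial $x^T$. The *row end list* of $T$ is $\omega(T)=(T(i,\lambda_i))_{i\in[n]}$. Fillings are compared entrywise, and $[T]$ is the set of tableaux $\le T$.

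**Row bounds.** An integer $n$-tuple $\beta$ is *upper* if $i\le\beta_i\le n$ for all $i$. A *flag* is a weakly increasing upper tuple. The *row bound set* $\mathcal S(\beta)$ consists of the tableaux whose entries in row $i$ are at most $\beta_i$, for all $i$. Its largest element is denoted $Q(\beta)$; see (3) below. A *flag set* is a set $\mathcal S(\varphi)$ with $\varphi$ a flag.

**Keys and patterns.** The *blocks* (called carrels in [PW1]) are the maximal intervals of $[n]$ on which $\lambda$ is constant. A *$\lambda$-permutation* is a permutation $\pi$ of $[n]$ that increases on each block. A *key* is a tableau $Y$ with $Y_0\supseteq Y_1\supseteq\cdots$. Setting $Y(\pi)_j=\{\pi_1,\dots,\pi_{\zeta_j}\}$ gives a bijection from $\lambda$-permutations to keys. Put $\Psi(\pi)=\omega(Y(\pi))$.

We call $\pi$ *avoiding* ($\lambda$-312-avoiding) if there are no $a<b<c$ in three different blocks with $\pi_b<\pi_c<\pi_a$. The letter $\pi_i$ lies in column $j$ of $Y=Y(\pi)$ exactly when $j\le\lambda_i$. So $\pi$ fails to be avoiding exactly when, for some $j$, there are letters with

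$$u<v<w,\qquad u\in Y_j\setminus Y_{j+1},\qquad v\notin Y_j,\qquad w\in Y_{j+1}.\tag{1}$$

**Demazure sets.** The *scanning tableau* $K(T)$ has the shape of $T$. To compute its column $j$, take a copy of $T$ and discard the columns to the left of column $j$. Then make the following pass for $i=\zeta_j,\dots,1$ in turn.

> Read the bottom surviving entries of the nonempty columns from left to right. Select the first, and then each one that is at least as large as the last one selected. Let $K(T)(i,j)$ be the final selected entry, and delete all selected entries.

The *Demazure set* of $\pi$ is $\mathcal D(\pi)=\{T:K(T)\le Y(\pi)\}$. Put

$$s_\lambda(\beta)=\sum_{T\in\mathcal S(\beta)}x^T,\qquad d_\lambda(\pi)=\sum_{T\in\mathcal D(\pi)}x^T .$$

By [W1], $K(T)$ is the right key of Lascoux and Schützenberger, so $d_\lambda(\pi)$ is a Demazure character [LS]. We need neither fact.

**Labels.** An index $c$ is *critical* for an upper tuple $\beta$ if $\beta_c-c<\beta_k-k$ for every $k>c$ in the block of $c$. Then $\beta_c$ is a *critical entry*. In particular, the last index of each block is critical. Let $c(i)$ be the first critical index $\ge i$. The *core* of $\beta$ is given by

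$$\Delta(\beta)_i=\beta_{c(i)}-c(i)+i .$$

An upper tuple $\gamma$ is *gapless* if it increases strictly on each block and its critical entries weakly increase. For gapless $\gamma$, define two tuples.

- The flag $\Phi(\gamma)$ has entries $\Phi(\gamma)_i=\max(\gamma_1,\dots,\gamma_i)$. Each maximal constant run of length at least two begins at the end of a block, so this is a *floor flag* in the sense of [PW1].
- The tuple $\pi=\Pi(\gamma)$ agrees with $\gamma$ on the first block. On each later block $(q,q']$, put $s=\max(0,\gamma_q-\gamma_{q+1}+1)$. The first $s$ places receive the $s$ largest elements of $[\gamma_q]\setminus\{\pi_1,\dots,\pi_q\}$, in increasing order. In the other places, $\pi_i=\gamma_i$.

The proof will show that $\Pi$ is well defined. (The text of [PW1] sets $s=0$ when $\gamma_q=\gamma_{q+1}$, which would repeat a letter. Its Table 3.2 uses $s=1$, as we do.)

**Theorem 1** (Proctor–Willis). *Let $\beta$ be an upper tuple and $\pi$ a $\lambda$-permutation.*

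**(A)** *If $\mathcal S(\beta)=\mathcal D(\pi)$, then $Q(\beta)=Y(\pi)$ and $\Delta(\beta)=\Psi(\pi)$. In particular, this set determines both $\pi$ and $\Delta(\beta)$.*

**(B)** *$\mathcal D(\pi)$ is a row bound set if and only if $\pi$ is avoiding. In that case $\Psi(\pi)$ is gapless and $\mathcal D(\pi)=\mathcal S(\Psi(\pi))$.*

**(C)** *The following are equivalent: $\mathcal S(\beta)$ is a Demazure set; $\mathcal S(\beta)$ is a flag set; $\gamma=\Delta(\beta)$ is gapless; the critical entries of $\beta$ weakly increase. In that case $\Pi(\gamma)$ is an avoiding $\lambda$-permutation and*

$$\mathcal S(\beta)=\mathcal S(\Phi(\gamma))=\mathcal D(\Pi(\gamma)).$$

**(D)** *The flag sets are exactly the Demazure sets of avoiding permutations. Each equals $\mathcal S(\Phi(\gamma))=\mathcal D(\Pi(\gamma))$ for exactly one gapless $\gamma$. The maps $\Psi$ and $\Pi$ are inverse bijections between avoiding permutations and gapless tuples.*

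**(E)** *If $s_\lambda(\beta)=d_\mu(\sigma)$ for a partition $\mu$ and a $\mu$-permutation $\sigma$, then $\mu=\lambda$ and $\mathcal S(\beta)=\mathcal D(\sigma)$. Thus (A)–(C) also describe all coincidences between these polynomials.*

**Theorem 2.** *Let $\beta$ and $\beta'$ be upper tuples. If $s_\lambda(\beta)=s_\mu(\beta')$, then $\mu=\lambda$, $\mathcal S(\beta)=\mathcal S(\beta')$ and $\Delta(\beta)=\Delta(\beta')$.*

## 3. The main argument

**Lemma 1.** *Let $T$ be a tableau.*

(a) *The columns of $K(T)$ increase strictly, $T\le K(T)$, and $K(T)(i,j)$ occurs in the first $i$ rows of $T$.*

(b) *$K(T)_j=T_j$ if and only if $T_k\subseteq T_j$ for all $k>j$.*

*Proof.* Fix $j$. If a pass selects the bottom of a column and the next column has the same length, then it selects the bottom of that column too. So the surviving boxes always form a Young diagram. This diagram has $i$ rows just before pass $i$, and it is empty at the end.

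Pass $i$ starts at $T(i,j)$ and ends at the largest surviving letter. It deletes every copy of that letter, since each copy is at the bottom of its column. This proves (a).

If $K(T)_j=T_j$, then each pass deletes only copies of its starting letter. Everything is eventually deleted, so all letters to the right of column $j$ lie in $T_j$. Conversely, if they all lie in $T_j$, then $K(T)_j\subseteq T_j$, and these sets have the same size. ∎

By (b), $K(T)=T$ exactly when $T$ is a key. Together with (a), this gives

$$Y(\pi)\in\mathcal D(\pi)\subseteq[Y(\pi)].\tag{2}$$

Next, for an upper tuple $\beta$, put

$$Q(\beta)(i,j)=i+\min_{i\le k\le\zeta_j}(\beta_k-k).\tag{3}$$

This number lies between $i$ and $\beta_i$. It increases strictly with $i$ and weakly with $j$, so $Q(\beta)$ is a tableau. Any integer filling $F$ with strictly increasing columns satisfies $F(i,j)\le F(k,j)-k+i$ for $i\le k\le\zeta_j$. Hence, for such $F$,

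$$F\le Q(\beta)\iff F(i,j)\le\beta_i\ \text{ for all boxes }(i,j).\tag{4}$$

In particular $\mathcal S(\beta)=[Q(\beta)]$.

**Step 1.** *If $\varphi$ is a flag, then $Q(\varphi)$ is a key $Y(\pi)$, and $\mathcal S(\varphi)=\mathcal D(\pi)$.*

*Proof.* Write $Q=Q(\varphi)$. If $T\le Q$, then all entries in the first $i$ rows of $T$ are at most $\varphi_i$, because $\varphi$ weakly increases. So $K(T)\le Q$ by Lemma 1(a) and (4). Since also $T\le K(T)$, we get
$$T\le Q\iff K(T)\le Q .$$
Taking $T=Q$ gives $K(Q)=Q$, so $Q$ is a key $Y(\pi)$. The equivalence now says that $\mathcal S(\varphi)=\mathcal D(\pi)$. ∎

**Step 2.** *If $\mathcal D(\pi)=[Y(\pi)]$, then $\pi$ is avoiding.*

*Proof.* Suppose that (1) holds for $Y=Y(\pi)$. Form $T$ from $Y$ by replacing each $w$ to the right of column $j$ by $v$ and re-sorting those columns. None of them contained $v$, so the columns of $T$ increase strictly, and $T\le Y$. All pairs of adjacent columns are still nested, except the pair $j,j+1$. For that pair, let $C$ be the column with entries $(Y_{j+1}\setminus\{w\})\cup\{u\}$. Since $C\subseteq T_j$ and $u<v$, we have $T(i,j)\le C(i)\le T(i,j+1)$ for $i\le\zeta_{j+1}$. So $T$ is a tableau in $[Y]=\mathcal D(\pi)$, and therefore
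$$Y_j=T_j\le K(T)_j\le Y_j .$$
Lemma 1(b) now gives $v\in T_{j+1}\subseteq T_j=Y_j$, a contradiction. ∎

**Step 3.** *If $\pi$ is avoiding, then $Y(\pi)=Q(\varphi)$ for some flag $\varphi$.*

*Proof.* Let $\varphi_i$ be the largest entry in the first $i$ rows of $Y=Y(\pi)$. Then $\varphi$ is a flag and $Y\le Q:=Q(\varphi)$. Suppose $Y(i,j)<Q(i,j)$, with $i$ as large as possible, and put $v=Y(i,j)+1$. Then $v\notin Y_j$, since otherwise
$$v=Y(i+1,j)=Q(i+1,j)>Q(i,j)\ge v .$$
As $\varphi_i\ge Q(i,j)\ge v$, some letter $w\ge v$ occurs in the first $i$ rows of $Y$, say in column $k$. We have $k>j$ because $w>Y(i,j)$. So $w\in Y_j$, and hence $w>v$. Now $Y_j$ has $i$ letters smaller than $v$, and $Y_k$ has fewer. So some $u<v$ lies in $Y_l\setminus Y_{l+1}$ with $j\le l<k$. Since $v\notin Y_l$ and $w\in Y_{l+1}$, this is an instance of (1), a contradiction. ∎

## 4. The labels

**Lemma 2.** *Let $\beta$ and $\beta'$ be upper tuples, and put $\gamma=\Delta(\beta)$.*

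(a) *$\gamma=\omega(Q(\beta))$ and $\mathcal S(\beta)=\mathcal S(\gamma)$. Hence $\mathcal S(\beta)=\mathcal S(\beta')$ if and only if $\Delta(\beta)=\Delta(\beta')$.*

(b) *$\gamma$ is upper, increases strictly on each block, and has the same critical indices and entries as $\beta$. If $\beta$ increases strictly on each block, then $\gamma=\beta$.*

(c) *$\mathcal S(\beta)$ is a flag set if and only if $\gamma$ is gapless. In that case $\mathcal S(\beta)=\mathcal S(\Phi(\gamma))$.*

*Proof.* The block of $i$ ends at $\zeta_{\lambda_i}$. Among the indices $k\ge i$ in that block, $c(i)$ is the last one that minimizes $\beta_k-k$. So
$$\gamma_i-i=\min_{i\le k\le\zeta_{\lambda_i}}(\beta_k-k).\tag{5}$$

(a) Comparing (3) with (5) gives $\gamma=\omega(Q(\beta))\le\beta$. Hence $\mathcal S(\beta)=[Q(\beta)]\subseteq\mathcal S(\gamma)\subseteq\mathcal S(\beta)$. So $\gamma$ and $\mathcal S(\beta)$ determine each other.

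(b) On each block, (5) replaces the nonnegative sequence $\beta_k-k$ by its sequence of suffix minima. The result is nonnegative and weakly increasing, and it has the same strict right-to-left minima. A weakly increasing sequence is left unchanged.

(c) If $\mathcal S(\beta)=\mathcal S(\varphi)$ for a flag $\varphi$, then $\gamma=\Delta(\varphi)$, which is gapless by (b).

Conversely, let $\gamma$ be gapless and put $\varphi=\Phi(\gamma)\ge\gamma$. If $c$ is critical and $i\le c$, then $\gamma_i\le\gamma_{c(i)}\le\gamma_c$. So $\varphi_c=\gamma_c$. Now take $T\in\mathcal S(\varphi)$ and any $i$, and put $c=c(i)$. Then
$$T(i,\lambda_i)\le T(c,\lambda_i)-c+i\le\gamma_c-c+i=\gamma_i .$$
Thus $\mathcal S(\varphi)=\mathcal S(\gamma)=\mathcal S(\beta)$. ∎

**Lemma 3.** *If $\pi$ is avoiding, then the recipe $\Pi$ applied to $\gamma=\Psi(\pi)$ returns $\pi$.*

*Proof.* On the first block, $\gamma$ agrees with $\pi$. Take a later block $(q,q']$, and put $j=\lambda_{q'}$ and $Y=Y(\pi)$. Then $Y_{j+1}=\{\pi_1,\dots,\pi_q\}$ has largest element $m=\gamma_q$, and $\gamma_i=Y(i,j)$ on the block.

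Let $t$ be the number of letters of $Y_j\setminus Y_{j+1}$ smaller than $m$. These letters are $\pi_{q+1},\dots,\pi_{q+t}$. We have $Y(q+t,j)=m$, and $\pi_i=\gamma_i$ for $q+t<i\le q'$.

If $t=0$, then $\gamma_{q+1}>m$, so $s=0$ as required. If $t>0$, then $Y_j$ contains the whole interval $[\pi_{q+1},m]$, since a missing letter would give (1) with $u=\pi_{q+1}$ and $w=m$. So $\pi_{q+1},\dots,\pi_{q+t}$ are the $t$ largest elements of $[m]\setminus Y_{j+1}$. The interval has more than $t$ elements, so $\gamma_{q+1}=Y(q+1,j)=m-t+1$, that is, $s=t$. ∎

## 5. Proof of Theorem 1

**(A)** By (2) and (4), the largest elements of the two sets are $Y(\pi)$ and $Q(\beta)$. Their row end lists are $\Psi(\pi)$ and $\Delta(\beta)$, by Lemma 2(a).

**(B)** If $\mathcal D(\pi)$ is a row bound set, then it equals $[Y(\pi)]$ by (A). So $\pi$ is avoiding by Step 2. If $\pi$ is avoiding, then Steps 3 and 1 give a flag $\varphi$ with $\mathcal D(\pi)=\mathcal S(\varphi)$. By (A), $\Psi(\pi)=\Delta(\varphi)$. By Lemma 2, this tuple is gapless and defines the same set as $\varphi$.

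**(C)** A flag set is a Demazure set by Step 1. The proof of (B) shows that a row bound set that is a Demazure set is a flag set. The other two conditions are equivalent to these by Lemma 2(b,c), which also gives $\mathcal S(\beta)=\mathcal S(\Phi(\gamma))$. Finally, if $\mathcal S(\beta)=\mathcal D(\pi)$, then $\pi$ is avoiding by (B) and $\gamma=\Psi(\pi)$ by (A). So $\Pi(\gamma)=\pi$ by Lemma 3.

**(D)** The first sentence follows from (B) and (C). A gapless tuple is its own core, so by Lemma 2 each flag set is $\mathcal S(\gamma)$ for exactly one gapless $\gamma$. By (C), this set equals $\mathcal S(\Phi(\gamma))=\mathcal D(\Pi(\gamma))$. Then (A) gives $\Psi(\Pi(\gamma))=\gamma$. Part (B) and Lemma 3 give the other composition.

**(E)** The smallest tableau $T^0$, with $T^0(i,j)=i$, is a key of content $\lambda$. It lies in every row bound set and every Demazure set of shape $\lambda$. In any tableau the letters $\le i$ lie in the first $i$ rows, so $\lambda$ dominates every content that occurs. Thus each of our polynomials determines its shape, and $\mu=\lambda$.

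Let $Y=Y(\sigma)$ have content $\theta$. By (2) and the equality of the polynomials, some $U\in\mathcal S(\beta)$ has content $\theta$. In columns $1,\dots,j$, a letter $v$ occurs at most $\min(j,\theta_v)$ times in $U$, and exactly that many times in $Y$. These columns have the same number of boxes in both tableaux, so the counts agree for all $v$ and $j$. Hence $U=Y$, and
$$\mathcal D(\sigma)\subseteq[Y]\subseteq\mathcal S(\beta).$$
Setting all variables equal to $1$ shows that the two outer sets have the same size. So they are equal. ∎

By (D) and (E), the number of distinct flagged Schur polynomials of shape $\lambda$ equals the number of avoiding $\lambda$-permutations. This is the parabolic Catalan number of [PW1].

## 6. Proof of Theorem 2

As in (E), we have $\mu=\lambda$.

For $\lambda_i>0$ and $e\ge1$, form $J(i,e)$ from $T^0$ by adding $e$ to the entries of column $\lambda_i$ in row $i$ and below. These boxes end their rows, so $J(i,e)$ is semistandard. Every tableau $T$ with $T(i,\lambda_i)=i+e$ satisfies $J(i,e)\le T$.

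The content of $J(i,e)$ determines $i$ and $e$. Indeed, $i$ is the smallest letter whose multiplicity differs from its multiplicity in $T^0$, and the sum of the entries then gives $e$.

Suppose $\mathcal S(\beta)\ne\mathcal S(\beta')$. Choose $T$ in their symmetric difference with the least sum of entries, say $T\in\mathcal S(\beta)\setminus\mathcal S(\beta')$. Then $T(i,\lambda_i)=i+e>\beta'_i$ for some $i$ and $e$. Since $\beta'$ is upper, $e\ge1$ and $\lambda_i>0$. The tableau $J(i,e)\le T$ also lies in $\mathcal S(\beta)\setminus\mathcal S(\beta')$, so $T=J(i,e)$ by minimality.

Now cancel the common tableaux from $s_\lambda(\beta)=s_\lambda(\beta')$. This shows that some $T'\in\mathcal S(\beta')\setminus\mathcal S(\beta)$ has the same content as $T$. It has the same sum of entries, so the same argument gives $T'=J(i',e')$ for some $i'$ and $e'$. Equal contents force $T=T'$, a contradiction.

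So $\mathcal S(\beta)=\mathcal S(\beta')$, and $\Delta(\beta)=\Delta(\beta')$ by Lemma 2(a). ∎

## References

[KRSV] S. Kundu, K. N. Raghavan, V. Sathish Kumar and S. Viswanath, *Saturation for flagged skew Littlewood–Richardson coefficients*, arXiv:2305.05195.

[LS] A. Lascoux and M.-P. Schützenberger, *Keys and standard bases*, in Invariant Theory and Tableaux, IMA Vol. Math. Appl. 19, Springer, 1990, 125–144.

[PS] A. Postnikov and R. P. Stanley, *Chains in the Bruhat order*, J. Algebraic Combin. 29 (2009), 133–174.

[PW0] R. A. Proctor and M. J. Willis, *Parabolic Catalan numbers count flagged Schur functions; Convexity of tableau sets for Demazure characters*, arXiv:1612.06323.

[PW1] R. A. Proctor and M. J. Willis, *Parabolic Catalan numbers count flagged Schur functions and their appearances as type A Demazure characters (key polynomials)*, Discrete Math. Theor. Comput. Sci. 19:3 (2017), #15; arXiv:1706.04649.

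[PW2] R. A. Proctor and M. J. Willis, *Convexity of tableau sets for type A Demazure characters (key polynomials), parabolic Catalan numbers*, Discrete Math. Theor. Comput. Sci. 20:2 (2018), #3; arXiv:1706.03094.

[PW3] R. A. Proctor and M. J. Willis, *Row bounds needed to justifiably express flagged Schur functions with Gessel–Viennot determinants*, Discrete Math. Theor. Comput. Sci. 23:1 (2021), #9; arXiv:1701.01182.

[RS] V. Reiner and M. Shimozono, *Key polynomials and a flagged Littlewood–Richardson rule*, J. Combin. Theory Ser. A 70 (1995), 107–143.

[W1] M. J. Willis, *A direct way to find the right key of a semistandard Young tableau*, Ann. Comb. 17 (2013), 393–400; arXiv:1110.6184.

[W2] M. J. Willis, *New descriptions of Demazure tableaux and right keys, with applications to convexity*, Ph.D. thesis, University of North Carolina; arXiv:1407.7826.
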